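\documentclass[12pt,oneside,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,mathtools,geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\esup}{ess\,sup}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Mpl}{\M^+}
\newcommand{\plog}{\prec_{\log}}

\begin{document}

\title[RI hulls of Musielak--Orlicz and weighted spaces]{Rearrangement-invariant hulls of Musielak--Orlicz and weighted rearrangement-invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
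We determine the rearrangement-invariant hull of every Musielak--Orlicz space, and of every rearrangement-invariant quasi-Banach function space with a multiplicative weight, over a $\sigma$-finite nonatomic measure space. The hull is a class of Lorentz type, obtained by rearranging the generating function separately at each level. For Musielak--Orlicz spaces this gives the norm of the hull within a factor $2$, and no functional of the same type does better. For weighted spaces we characterize when the description is isometric.
\end{abstract}
\maketitle

\section{Introduction}

The rearrangement-invariant (r.i.) hull of a function space $Y$ over $(R,\mu)$ consists of the functions that are equimeasurable with some element of $Y$. It comes with the functional
\[
H_Y(g)=\inf\{\|f\|_Y\colon f^*=g^*\},
\]
which governs all embeddings of $Y$ into r.i.\ spaces. K\v repela, Mihula and Soria \cite[Theorem~4.3]{KMS} found the hull of a weighted Lebesgue space by proving that
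\begin{equation}\label{eq:KMS}
H_{L^p(R,v)}(g)=\bigg(\int_0^{\mu(R)}g^*(t)^pv_*(t)\dd t\bigg)^{1/p},\qquad 0<p<\infty,
\end{equation}
where $v_*$ is the nondecreasing rearrangement of the weight.
\medskip

We solve the same problem for the spaces $X_\Phi$ of all $f$ such that $\Phi(\cdot,|f|/\lambda)\in X$ for some $\lambda>0$. Here $X$ is any r.i.\ quasi-Banach function space, and the only growth assumption is that $\Phi(x,s)/s^p$ is nondecreasing in $s$ for some $p>0$. Convex functions satisfy it with $p=1$. The choice $X=L^1$ gives the Musielak--Orlicz spaces, which include the weighted Orlicz, variable Lebesgue and double phase spaces. The choice $\Phi(x,s)=v(x)s$ gives the weighted r.i.\ spaces. Let $\Phi_*(\cdot,s)$ be the nondecreasing rearrangement of $\Phi(\cdot,s)$. We show that the hull of $X_\Phi$ is always
\[
\Lambda_X(\Phi_*)=\{g\colon \Phi_*(\cdot,g^*/\lambda)\in X\text{ for some }\lambda>0\}.
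\]
If $X$ is a Banach function space, then
\begin{equation}\label{eq:main}
2^{-1/p}\|g\|_{\Lambda_X(\Phi_*)}\le H_{X_\Phi}(g)\le\|g\|_{\Lambda_X(\Phi_*)}.
\end{equation}
In view of \eqref{eq:KMS}, one would like to have an equality here, perhaps with another function in place of $\Phi_*$. We prove that this is impossible: already for $X=L^1$, no replacement for $\Phi_*$ reduces the ratio $2^{1/p}$ between the two bounds. In the weighted case, however, equality does hold, both for Banach spaces $X$ and for their powers. In this way \eqref{eq:KMS} is recovered for every $p$.
\medskip

The proof of \eqref{eq:KMS} orders $R$ according to the size of $v$. The same feature is present in the rearrangement inequality of Lorentz \cite{Lo} for supermodular integrands (see also \cite{BH}), and in the formulas of Kami\'nska and Raynaud \cite{KR1,KR2} for the infimum of $\int\varphi(|f|/v)v$, and of its abstract analogues, over equimeasurable weights $v$. For variable Lebesgue spaces with bounded exponent on sets of finite measure, one of our two inclusions goes back to Fiorenza and Rakotoson \cite{FR} (see \cite[Theorem~1.4]{CFG}). For a general $\Phi$, the functions $\Phi(\cdot,s)$ order $R$ in unrelated ways as $s$ varies, and this is the difficulty that we have to overcome.
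\medskip

Section~\ref{prelim} contains the two tools for this: a substitute for Ryff's theorem (Theorem~\ref{thm:Ryff}) and a nonlinear reverse Hardy--Littlewood inequality (Proposition~\ref{prop:HL}). The main result, Theorem~\ref{thm:main}, is proved in Section~\ref{hulls}. In Section~\ref{weights} we turn to weighted spaces and find the best constant for each $X$ (Theorem~\ref{thm:weights}). Section~\ref{optimal} shows that the constant $2^{1/p}$ is optimal (Theorem~\ref{thm:sharp}) and that the growth assumption cannot be omitted.

\section{Preliminaries}\label{prelim}

We fix a $\sigma$-finite nonatomic measure space $(R,\mu)$ with $\mu(R)>0$, and put $I=(0,\mu(R))$. Subsets of $I$ and functions on $I$ are taken to be Borel, and $|J|$ is the Lebesgue measure of $J$. We write $\M(R)$ for the real-valued measurable functions on $R$, and $\Mpl(R)$, $\Mpl(I)$ for the measurable functions with values in $[0,\infty]$. We agree that $0\cdot\infty=0$ and $\inf\emptyset=\infty$. As usual,
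\[
\mu_f(s)=\mu(\{|f|>s\}),\qquad f^*(t)=\inf\{s>0\colon\mu_f(s)\le t\},
\]
so that $s<f^*(t)$ if and only if $t<\mu_f(s)$. For $f\in\M(R)$, either $f^*$ is finite everywhere, or $\mu(R)=\infty$ and $f^*\equiv\infty$.

If $E\subset R$ and $J\subset I$ have the same finite positive measure, there is a measure-preserving transformation $E\to J$. To obtain it, compose a measure-preserving transformation $E\to(0,|J|)$ (\cite[Chapter~2, Proposition~7.4]{BS}) with $u\mapsto\inf\{t\colon|J\cap(0,t)|\ge u\}$, and modify the result on a null set.

The \emph{nondecreasing rearrangement} of $h\in\Mpl(R)$ is, as in \cite{KMS},
\begin{equation}\label{eq:lower}
h_*(t)=\inf\{y>0\colon\mu(\{h<y\})\ge t\}=\inf_{\mu(E)\ge t}\ \esup_Eh,\qquad t\in I.
\end{equation}
It is nondecreasing and left-continuous. The second expression shows that $h\mapsto h_*$ preserves order, and that $(\psi\circ h)_*=\psi\circ h_*$ for every continuous nondecreasing $\psi\colon[0,\infty]\to[0,\infty]$. It also shows that, for any measurable $E\subset R$, the inequality $h_*(t)>y$ forces $t>\mu(E\cap\{h\le y\})$. Hence
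\begin{equation}\label{eq:level}
|\{t\in(0,\mu(E))\colon h_*(t)>y\}|\le\mu(E\cap\{h>y\}),\qquad y>0.
\end{equation}
Integration in $y$ gives the following case of \cite[Proposition~2.6]{KMS}:
\begin{equation}\label{eq:HL0}
\int_0^{\mu(E)}h_*(t)\dd t\le\int_Eh\dd\mu.
\end{equation}

\begin{definition}
Let $p\in(0,\infty)$. A function $\Phi\colon R\times[0,\infty)\to[0,\infty]$ is \emph{of lower type $p$} if it is measurable in the first variable and left-continuous in the second, $\Phi(\cdot,0)=0$, and
\begin{equation}\label{eq:type}
\Phi(x,\theta s)\le\theta^p\Phi(x,s),\qquad x\in R,\ s>0,\ 0<\theta<1.
\end{equation}
Its \emph{rearrangement} is defined, for $t\in I$, by
\[
\Phi_*(t,s)=\big(\Phi(\cdot,s)\big)_*(t),\quad 0\le s<\infty,\qquad\Phi_*(t,\infty)=\sup_{s<\infty}\Phi_*(t,s).
\]
\end{definition}

The function $\Phi_*$ is nondecreasing in both variables and left-continuous in $t$, and so it is jointly Borel. It inherits \eqref{eq:type}, also for $s=\infty$.

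When $\mu(R)<\infty$, Ryff's theorem \cite{Ry} allows one to write a weight as $v=v_*\circ\sigma$ with $\sigma$ measure-preserving; the case of infinite measure is treated in \cite[Theorem~2.5]{KMS}. In general no single $\sigma$ serves all the functions $\Phi(\cdot,s)$. Nevertheless, an inequality can be achieved along any prescribed graph.

\begin{theorem}\label{thm:Ryff}
Let $\Phi$ be of lower type $p$ and let $\theta\in(0,1)$. Assume that $G,K\in\Mpl(I)$, that $G$ is finite, and that $\Phi_*(t,G(t))<K(t)$ for a.e.\ $t\in I$. Then there are a measurable set $E\subset R$ and a measure-preserving transformation $\sigma\colon E\to I$ such that
\[
\Phi\big(x,\theta G(\sigma(x))\big)\le K(\sigma(x)),\qquad x\in E.
\]
\end{theorem}

\begin{proof}
For a.e.\ $t\in I$ there are rational numbers $s,y$ such that
\begin{equation}\label{eq:pair}
\theta G(t)\le s\le G(t)\qquad\text{and}\qquad\Phi_*(t,s)<y\le K(t).
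\end{equation}
Hence $I$ is, up to a null set, a countable union of disjoint bounded sets $J_i$ of positive measure, such that \eqref{eq:pair} holds on all of $J_i$ with one pair $(s_i,y_i)$. Put $b_i=\sup J_i$. By \eqref{eq:lower}, the set $\{\Phi(\cdot,s_i)<y_i\}$ has measure at least $t$ for every $t\in J_i$. It therefore contains a set $A_i$ with $\mu(A_i)=b_i$.

We claim that there are disjoint sets $E_i\subset A_i$ with $\mu(E_i)=|J_i|$. This is a case of the measurable marriage theorem of Bollob\'as and Varopoulos \cite{BV}. We include a proof, which uses the extreme point method of \cite{Li}. Let $\mathcal K$ be the set of families $(u_i)$ in $L^2(R,\mu)$ such that
\[
0\le u_i\le\chi_{A_i},\qquad\sum_lu_l\le1,\qquad\int_Ru_i\dd\mu=|J_i|\quad\text{for every }i.
\]
The first two conditions define a convex set that is compact in the product of the weak topologies, and each integral condition defines a closed convex subset of it. Any finite number of the integral conditions can be met simultaneously. Indeed, order the indices in question so that $b_{i_1}\le\dots\le b_{i_n}$. The disjoint sets $J_{i_1},\dots,J_{i_k}$ lie in $(0,b_{i_k}]$, and so
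\[
\mu(A_{i_k})\ge|J_{i_1}|+\dots+|J_{i_k}|,\qquad k=1,\dots,n.
\]
Thus we can successively choose disjoint subsets of $A_{i_1},\dots,A_{i_n}$ of the required measures, take their characteristic functions, and let the other $u_i$ vanish. By compactness, $\mathcal K\ne\emptyset$. By the Krein--Milman theorem, $\mathcal K$ has an extreme point $(u_i)$.

Suppose that $0<u_i<1$ on a set of positive measure for some $i$. Then there are $\delta>0$ and a set $B\subset A_i$ of positive measure such that $u_i\ge\delta$ on $B$, and either $\sum_lu_l\le1-\delta$ on $B$, or $u_j\ge\delta$ on $B$ for some $j\ne i$. Split $B$ into sets $B_1,B_2$ of equal measure and put $r=\delta(\chi_{B_1}-\chi_{B_2})$. Replace $u_i$ by $u_i\pm r$ and, in the second case, also $u_j$ by $u_j\mp r$. Both resulting families lie in $\mathcal K$, which contradicts extremality. Hence every $u_i$ is a characteristic function, and the claim follows.

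Finally, let $E=\bigcup_iE_i$, and let $\sigma$ be a measure-preserving transformation $E_i\to J_i$ on each $E_i$. For $x\in E_i$, \eqref{eq:pair} yields
\[
\Phi\big(x,\theta G(\sigma(x))\big)\le\Phi(x,s_i)<y_i\le K(\sigma(x)).\qedhere
\]
\end{proof}

The estimate in the opposite direction is the following one. It requires no supermodularity.

\begin{proposition}\label{prop:HL}
If $\Phi$ is of lower type $p$ and $f\in\M(R)$, then
\[
\int_I\Phi_*\big(t,2^{-1/p}f^*(t)\big)\dd t\le\int_R\Phi(x,|f(x)|)\dd\mu(x).
\]
\end{proposition}

\begin{proof}
Replacing $\Phi(x,s)$ by $\Phi(x,s^{1/p})$ and $f$ by $|f|^p$, we may assume that $p=1$ and $f\ge0$. For $r>0$, set
\[
v_r(x)=\begin{cases}\Phi(x,f(x))/f(x),&\text{if }f(x)>r,\\ \infty,&\text{otherwise}.\end{cases}
\]
The function $(t,r)\mapsto(v_r)_*(t)$ is Borel, being left-continuous in $t$ and nondecreasing in $r$. If $0<s\le r$, then $\Phi(\cdot,s)\le sv_r$ by \eqref{eq:type}, and so $\Phi_*(t,s)\le s\,(v_r)_*(t)$. Averaging over $r\in(s,2s)$, we get
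\[
\Phi_*(t,s)\le\int_s^{2s}(v_r)_*(t)\dd r\le\int_0^{2s}(v_r)_*(t)\dd r.
\]
The inequality between the outer terms extends to $s=0$ and $s=\infty$. We use it with $s=f^*(t)/2$. By Tonelli's theorem and \eqref{eq:HL0},
\begin{align*}
\int_I\Phi_*(t,f^*(t)/2)\dd t&\le\int_0^\infty\int_0^{\mu_f(r)}(v_r)_*(t)\dd t\dd r\\
&\le\int_0^\infty\int_{\{f>r\}}\frac{\Phi(x,f(x))}{f(x)}\dd\mu(x)\dd r=\int_R\Phi(x,f(x))\dd\mu(x).\qedhere
\end{align*}
\end{proof}

By an \emph{r.i.\ space} we mean an r.i.\ quasi-Banach function space $X$ over $I$. Thus $\|\cdot\|_X\colon\Mpl(I)\to[0,\infty]$ is positively homogeneous, vanishes exactly on the null functions, is finite on characteristic functions of sets of finite measure, and satisfies
\[
\|h\|_X=\|h^*\|_X,\qquad\|h+k\|_X\le c_X(\|h\|_X+\|k\|_X),
\]
for some $c_X\ge1$, as well as the Fatou property: $h_n\uparrow h$ a.e.\ implies $\|h_n\|_X\uparrow\|h\|_X$. For a function $h$ on $R$, we put $\|h\|_X=\|h^*\|_X$. Functions of finite quasi-norm are finite a.e. Iterating the quasi-triangle inequality, we get
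\begin{equation}\label{eq:series}
\Big\|\sum_{n\ge1}h_n\Big\|_X\le\sum_{n\ge1}c_X^n\|h_n\|_X.
\end{equation}
In particular, $X$ contains a strictly positive function.

We call $X$ \emph{Banach} if it is an r.i.\ Banach function space in the sense of \cite{BS}. We call its quasi-norm \emph{continuous} if $\|h+\varepsilon k\|_X\to\|h\|_X$ as $\varepsilon\downarrow0$ for all nonnegative $h,k\in X$. All norms are continuous, and so are the usual quasi-norms of $L^p$ and $L^{p,q}$.

For nonnegative functions $h,k$, each defined on $R$ or on $I$, we write $k\prec h$ if $\int(k-y)_+\le\int(h-y)_+$ for all $y>0$. Since
\[
\int_0^th^*=\inf_{y>0}\Big(ty+\int(h-y)_+\Big),
\]
this implies that $\int_0^tk^*\le\int_0^th^*$ for all $t>0$. If $X$ is Banach, it follows that $\|k\|_X\le\|h\|_X$ (\cite[Chapter~2, Theorem~4.6]{BS}). For general $X$, the standard argument behind Boyd's theorem (cf.\ \cite{MS}) provides a substitute.

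\begin{proposition}\label{prop:Boyd}
Let $X$ be an r.i.\ space, and define $q>0$ by $2^{1/(2q)}=4c_X^2$. If $k^q\prec h^q$, then $\|k\|_X\le3^{1/q}\|h\|_X$.
\end{proposition}

\begin{proof}
On $I$, the function $h^*(\cdot/2)$ is equimeasurable with a sum of two disjointly supported copies of $h^*\chi_{(0,\mu(R)/2)}$. Its quasi-norm is therefore at most $2c_X\|h\|_X$, and so $\|h^*(2^{-n}\cdot)\|_X\le(2c_X)^n\|h\|_X$. Furthermore,
\[
k^*(t)^q\le\frac1t\int_0^t(h^*)^q\le\sum_{n\ge1}2^{-n}h^*(2^{-n}t)^q\le3\sup_{n\ge1}2^{-n/2}h^*(2^{-n}t)^q.
\]
Hence $k^*(t)\le3^{1/q}\sum_{n\ge1}(4c_X^2)^{-n}h^*(2^{-n}t)$, and it remains to apply \eqref{eq:series}.
\end{proof}

\section{Rearrangement-invariant hulls}\label{hulls}

We can now identify the hull. The first part of the next definition is equivalent to \cite[Definition~4.1]{KMS}.

\begin{definition}\label{def:spaces}
\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=25pt]
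\item The \emph{r.i.\ hull} of $Y\subset\M(R)$ is the set of all $g\in\M(R)$ such that $g^*=f^*$ for some $f\in Y$.
\item Let $X$ be an r.i.\ space and let $\Phi$ be of lower type $p$. The sets $X_\Phi$ and $\Lambda_X(\Phi_*)$ consist of those $f\in\M(R)$ for which, respectively,
\begin{align*}
\|f\|_{X_\Phi}&=\inf\{\lambda>0\colon\|\Phi(\cdot,|f|/\lambda)\|_X\le1\},\\
\|f\|_{\Lambda_X(\Phi_*)}&=\inf\{\lambda>0\colon\|\Phi_*(\cdot,f^*/\lambda)\|_X\le1\}
\end{align*}
is finite. When $X=L^1$, we write $L^\Phi$ and $\Lambda(\Phi_*)$.
\end{enumerate}
\end{definition}

Both functionals are positively homogeneous. As $\Phi$ may take the values $0$ and $\infty$ freely, degenerate situations, such as the case $v_*\equiv0$ in \cite{KMS}, are included.

\begin{theorem}\label{thm:main}
Let $X$ be an r.i.\ space and let $\Phi$ be of lower type $p\in(0,\infty)$. Then $\Lambda_X(\Phi_*)$ is the r.i.\ hull of $X_\Phi$. More precisely, the following estimates hold.
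\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=25pt]
\item There is a constant $C$, depending only on $c_X$, such that
\[
\|f\|_{\Lambda_X(\Phi_*)}\le C^{1/p}\|f\|_{X_\Phi}\quad\text{for every }f\in\M(R).
\]
If $X$ is Banach, one can take $C=2$.
\item We have
\[
H_{X_\Phi}(g)\le c_X^{1/p}\|g\|_{\Lambda_X(\Phi_*)}\quad\text{for every }g\in\M(R).
\]
If the quasi-norm of $X$ is continuous, the factor $c_X^{1/p}$ can be omitted.
\end{enumerate}
In particular, \eqref{eq:main} holds whenever $X$ is Banach.
\end{theorem}

\begin{proof}
We begin with (i). By homogeneity, it suffices to show that $\|f\|_{\Lambda_X(\Phi_*)}\le C^{1/p}$ whenever $h=\Phi(\cdot,|f|)$ satisfies $\|h\|_X\le1$. Let $q>0$ and set
\[
k(t)=\Phi_*\big(t,2^{-1/(pq)}f^*(t)\big),\qquad t\in I.
\]
For every $y>0$, the function $(\Phi^q-y)_+$ is of lower type $pq$, because $(au-y)_+\le a(u-y)_+$ for $0<a<1$. Its rearrangement is $(\Phi_*^q-y)_+$. Applying Proposition~\ref{prop:HL} to these functions, we obtain
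\[
k^q\prec h^q.
\]
If $X$ is Banach, we take $q=1$ and get $\|k\|_X\le1$, that is, $\|f\|_{\Lambda_X(\Phi_*)}\le2^{1/p}$. In general, we take $q$ from Proposition~\ref{prop:Boyd}. Then, by \eqref{eq:type},
\[
\big\|\Phi_*\big(\cdot,6^{-1/(pq)}f^*\big)\big\|_X\le3^{-1/q}\|k\|_X\le1.
\]
This proves (i) with $C=6^{1/q}$.

We turn to (ii). By homogeneity again, it suffices to estimate $H_{X_\Phi}(g)$ when $K_0=\Phi_*(\cdot,g^*)$ satisfies $\|K_0\|_X\le1$. Put $G=g^*$ if $g^*$ is finite, and $G(t)=t$ if $g^*\equiv\infty$. In both cases $G$ is finite, $G\le g^*$ and $G^*=g^*$. Let $0<a<c_X^{-1/p}$; if the quasi-norm is continuous, we allow any $a\in(0,1)$. If $\eta$ is a sufficiently small positive multiple of a strictly positive function in $X$, then $K=a^pK_0+\eta$ satisfies $\|K\|_X\le1$. Since $K_0$ is finite a.e.,
\[
\Phi_*(t,aG(t))\le a^pK_0(t)<K(t)\quad\text{for a.e.\ }t\in I.
\]
Given $\theta\in(0,1)$, let $\sigma\colon E\to I$ be provided by Theorem~\ref{thm:Ryff} for the functions $aG$ and $K$. Define $f=G\circ\sigma$ on $E$ and $f=0$ on $R\setminus E$. As $\sigma$ is measure-preserving, $f^*=g^*$ and
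\[
\|\Phi(\cdot,\theta af)\|_X\le\|(K\circ\sigma)\chi_E\|_X=\|K\|_X\le1.
\]
Thus $H_{X_\Phi}(g)\le1/(\theta a)$. Letting $\theta$ and $a$ tend to their upper bounds, we obtain (ii).

By (i) and (ii), $H_{X_\Phi}(g)<\infty$ if and only if $g\in\Lambda_X(\Phi_*)$, which is the assertion about the hull.
\end{proof}

\begin{remark}
If $\Phi(x,\cdot)$ is convex and left-continuous and vanishes at $0$, then \eqref{eq:type} holds with $p=1$, and $L^\Phi$ is the Musielak--Orlicz space with the Luxemburg norm \cite{Mu}. So $g$ is equimeasurable with a function from $L^\Phi$ if and only if
\[
\int_I\Phi_*(t,g^*(t)/\lambda)\dd t<\infty\quad\text{for some }\lambda>0.
\]
No doubling condition, local integrability or regularity in $x$ is needed. For instance, the hull of $L^p(R,u)\cap L^q(R,v)$, with arbitrary weights $u,v$, is found by rearranging the function $s^pu+s^qv$ for each $s$.
\end{remark}

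For variable Lebesgue spaces, both rearrangements of the exponent appear.

\begin{corollary}
Let $p>0$ and let $r\colon R\to[p,\infty)$ be measurable. The r.i.\ hull of $L^{r(\cdot)}(R,\mu)$ consists of those $g\in\M(R)$ for which there is $\lambda>0$ such that
\[
\int_{\{g^*\ge\lambda\}}\Big(\frac{g^*(t)}\lambda\Big)^{r_*(t)}\dd t+\int_{I\cap\{g^*<\lambda\}}\Big(\frac{g^*(t)}\lambda\Big)^{r^*(t)}\dd t<\infty.
\]
Here $s^\infty=0$ for $0\le s<1$. If $\mu(R)<\infty$, the hull is $\{g\colon g^*\in L^{r_*(\cdot)}(I)\}$.
\end{corollary}

\begin{proof}
The function $\Phi(x,s)=s^{r(x)}$ is of lower type $p$. By \eqref{eq:lower}, we have $\Phi_*(t,s)=s^{r_*(t)}$ for $s\ge1$, and $\Phi_*(t,s)=s^{r^*(t-)}$ for $s<1$. Since $r^*(t-)=r^*(t)$ a.e., the first assertion follows from Theorem~\ref{thm:main}. When $\mu(R)<\infty$, the set $\{g^*<\lambda\}$ contributes at most $\mu(R)$, whichever exponent is used on it.
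\end{proof}

\section{Weighted spaces and isometric hulls}\label{weights}

For $v\in\Mpl(R)$, let $X(v)$ be the space given by $\|f\|_{X(v)}=\|fv\|_X$. It corresponds to $\Phi(x,s)=v(x)s$, for which $\Phi_*(t,s)=v_*(t)s$. In this case the best constant in Theorem~\ref{thm:main}(i) can be found for each individual $X$.

\begin{definition}
We write $k\plog h$ if $\int\log^+(k/\lambda)\le\int\log^+(h/\lambda)$ for every $\lambda>0$. For an r.i.\ space $X$, let $\gamma(X)$ be the least constant such that $\|k\|_X\le\gamma(X)\|h\|_X$ whenever $k\plog h$.
\end{definition}

\begin{remark}\label{rem:log}
For $a,q>0$ and $u\ge0$, differentiation in $u$ shows that
\[
(u^q-a^q)_+=qa^q\log^+(u/a)+q^2\int_a^\infty\log^+(u/\lambda)\,\lambda^{q-1}\dd\lambda.
\]
Thus $k\plog h$ implies that $k^q\prec h^q$ for every $q>0$. Consequently, $\gamma(X)$ is finite by Proposition~\ref{prop:Boyd}, and $\gamma(X)=1$ if $\|h\|_X=\|h^q\|_Z^{1/q}$ for some Banach r.i.\ space $Z$ and some $q>0$. This applies to all Banach r.i.\ spaces, to $L^p$ with $0<p\le\infty$, and to $L^{p,q}$ with $0<q\le p<\infty$.

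If $0\le h\in X$, then $\log^+h^*$ is integrable near $0$. Otherwise no positive power of $h^*$ would be integrable there, and the hypothesis of Proposition~\ref{prop:Boyd} would hold for every $k$. It follows that
\[
\int_0^t\log h^*=\inf_{\lambda>0}\Big(t\log\lambda+\int\log^+(h/\lambda)\Big),
\]
and so $k\plog h$ implies that
\begin{equation}\label{eq:log}
\int_0^t\log k^*\le\int_0^t\log h^*,\qquad t\in I.
\end{equation}
This is the usual form of logarithmic submajorization. The facts in this remark are known; see \cite{DDSZ,HSXZ} for quasi-norms that are monotone with respect to this relation.
\end{remark}

\begin{theorem}\label{thm:weights}
Let $X$ be an r.i.\ space.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=25pt]
\item For every $v\in\Mpl(R)$, the r.i.\ hull of $X(v)$ is $\{g\in\M(R)\colon g^*v_*\in X\}$.
\item The least constant $C$ such that
\begin{equation}\label{eq:weights}
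\|f^*v_*\|_X\le C\|fv\|_X\quad\text{for all }f\in\M(R),\ v\in\Mpl(R),
\end{equation}
is $\gamma(X)$.
\item Assume that the quasi-norm of $X$ is continuous. Then
\begin{equation}\label{eq:isometry}
H_{X(v)}(g)=\|g^*v_*\|_X\quad\text{for all }g\in\M(R),\ v\in\Mpl(R),
\end{equation}
if and only if $\gamma(X)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is a case of Theorem~\ref{thm:main}, and (iii) follows from (ii) and Theorem~\ref{thm:main}(ii). So only (ii) needs a proof.

For $a,b\in[0,\infty]$ and $\lambda>0$, the number $\log^+(ab/\lambda)$ is the measure of the set $\{r>0\colon a>r,\ b>\lambda/r\}$ with respect to $\mathrm{d}r/r$. Hence, by \eqref{eq:level},
\begin{align*}
\int_I\log^+\frac{f^*v_*}\lambda\dd t&=\int_0^\infty|\{t\in(0,\mu_f(r))\colon v_*(t)>\lambda/r\}|\,\frac{\mathrm{d}r}r\\
&\le\int_0^\infty\mu(\{|f|>r\}\cap\{v>\lambda/r\})\,\frac{\mathrm{d}r}r=\int_R\log^+\frac{|f|v}\lambda\dd\mu.
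\end{align*}
(On a finite interval, this is an instance of the inequality of Lorentz \cite{Lo}.) Thus $f^*v_*\plog|f|v$, and \eqref{eq:weights} holds with $C=\gamma(X)$.

Conversely, assume \eqref{eq:weights}. Let $h,k\in\Mpl(I)$ be nonincreasing, with $h\in X$, $k\ne0$ and $k\plog h$. We have to prove that $\|k\|_X\le C\|h\|_X$.

First, we discretize. Fix $\theta\in(0,1)$, $\ell_0>0$ and a positive integer $n_0$ such that $T=n_0\ell_0<|\{k>0\}|$. Set
\[
k_0=\sum_{i=1}^{n_0}k(i\ell_0)\chi_{((i-1)\ell_0,i\ell_0]}.
\]
Using \eqref{eq:log} with $t$ slightly larger than $T$, we see that $h(T)>0$, and so $\log h$ is integrable on $(0,T)$. For a positive integer $m$, put $\ell=\ell_0/m$, $n=mn_0$ and
\[
h_0=\sum_{i=1}^nh(i\ell)\chi_{((i-1)\ell,i\ell]}\le h.
\]
The lower Riemann sums of $\log h$ converge to its integral. Therefore, if $m$ is large,
\begin{equation}\label{eq:discrete}
\int_0^t\log(\theta k_0)\le\int_0^t\log h_0
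\end{equation}
for $t=0,\ell_0,\dots,n_0\ell_0$. Between these points the left-hand side is affine and the right-hand side is concave. Hence \eqref{eq:discrete} holds for all $t\in[0,T]$.

Let $k_i$ and $h_i$, $1\le i\le n$, be the values of $k_0$ and $h_0$ on $((i-1)\ell,i\ell]$. Recall that, if $\xi,\zeta\in\mathbb R^n$ are nonincreasing and each initial partial sum of $\xi$ is at most that of $\zeta$, then $\xi\le D\zeta$ for some doubly stochastic matrix $D$ (\cite[5.A.9 and 2.B.2]{MOA}). By \eqref{eq:discrete}, this applies to $\xi_i=\log(\theta k_i)$ and $\zeta_i=\log h_i$. By Birkhoff's theorem, $D$ can be approximated by doubly stochastic matrices with rational entries. So there are a doubly stochastic matrix $(d_{ij})$ and a positive integer $M$ such that all $Md_{ij}$ are integers and
\[
\kappa_i:=\prod_{j=1}^nh_j^{d_{ij}}\ge\theta^2k_i,\qquad i=1,\dots,n.
\]

Next, we construct $f$ and $v$. For each $i$, let $z_{i,1},\dots,z_{i,M}$ be the list obtained by repeating $h_j$ exactly $Md_{ij}$ times, for $j=1,\dots,n$. With a large parameter $B$, define
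\[
u_{i,0}=B^{-i},\qquad u_{i,l}=u_{i,l-1}\,z_{i,l}/\kappa_i,\quad l=1,\dots,M.
\]
As $\kappa_i$ is the geometric mean of the list, $u_{i,M}=u_{i,0}$. Choose disjoint sets $E_{i,l}\subset R$, $1\le i\le n$, $1\le l\le M$, of measure $\ell/M$, and set
\[
f=u_{i,l}\quad\text{and}\quad v=\kappa_i/u_{i,l-1}\quad\text{on }E_{i,l}.
\]
Outside these sets, put $f=0$ and $v=B^{n+1}$. Then $fv=z_{i,l}$ on $E_{i,l}$. Since $\sum_id_{ij}=1$, it follows that $(fv)^*=h_0$ a.e.

Let $E_i=\bigcup_lE_{i,l}$ for $i\le n$, and let $E_{n+1}$ be the rest of $R$. If $B$ is large enough, all values of $f$ on $E_i$ exceed those on $E_{i+1}$, and all values of $v$ on $E_i$ are smaller than those on $E_{i+1}$. Moreover, for $i\le n$, the functions $f$ and $\kappa_i/v$ are equimeasurable on $E_i$, because $u_{i,M}=u_{i,0}$. Consequently, $f^*v_*=\kappa_i$ a.e.\ on $((i-1)\ell,i\ell)$, and \eqref{eq:weights} gives
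\[
\theta^2\|k_0\|_X\le\|f^*v_*\|_X\le C\|h_0\|_X\le C\|h\|_X.
\]
Finally, let $\theta\uparrow1$, and let $k_0\uparrow k$ a.e.\ along dyadic values of $\ell_0$. The Fatou property yields $\|k\|_X\le C\|h\|_X$.
\end{proof}

\begin{remark}
For $X=L^p$ and the weight $v^{1/p}$, the identity \eqref{eq:isometry} is \eqref{eq:KMS}. It fails for $X=L^{p,\infty}$ with the quasi-norm $\sup_tt^{1/p}h^*(t)$, where the best constant in \eqref{eq:weights} is $e^{1/p}$. Indeed, if $h^*(t)\le t^{-1/p}$ and $k\plog h$, then \eqref{eq:log} gives $k^*(t)\le(e/t)^{1/p}$. On the other hand, $(e/a)^{1/p}\chi_{(0,a)}\plog t^{-1/p}$ for $a\in I$, by Jensen's inequality.
\end{remark}

\section{Optimality}\label{optimal}

The upper bound in \eqref{eq:main} is an equality for weighted Lebesgue spaces. We now show that the lower bound is sharp too, and that the gap between the two bounds is not caused by our choice of $\Phi_*$. If $\Psi\colon I\times[0,\infty)\to[0,\infty]$ is measurable in the first variable and nondecreasing in the second, and $g$ is a simple function, we put
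\[
\|g\|_{\Lambda(\Psi)}=\inf\Big\{\lambda>0\colon\int_I\Psi(t,g^*(t)/\lambda)\dd t\le1\Big\}.
\]

\begin{theorem}\label{thm:sharp}
Let $p\in(0,\infty)$ and $C\in(1,2)$. There is a finite-valued function $\Phi$ of lower type $p$, with $s\mapsto\Phi(x,s^{1/p})$ convex, that has the following property. If $\Psi$ is any function as above, $\alpha,\beta>0$, and
\begin{equation}\label{eq:distortion}
\alpha H_{L^\Phi}(g)\le\|g\|_{\Lambda(\Psi)}\le\beta H_{L^\Phi}(g)\quad\text{for all simple }g,
\end{equation}
then $\beta/\alpha\ge C^{1/p}$.
\end{theorem}

\begin{proof}
It is enough to treat $p=1$. The general case follows by taking $\Phi(x,s^p)$, and applying the case $p=1$ to $\Psi(t,s^{1/p})$ and $|g|^p$.

Choose a positive integer $N$ and $\delta\in(0,1/2)$ such that
\begin{equation}\label{eq:Ndelta}
2(1-2\delta)(1-2^{-N})>C.
\end{equation}
Then choose $m_1,\dots,m_N>0$ such that $m_1+\dots+m_{i-1}\le\delta m_i$ for every $i$, and $(N+1)\sum_im_i<\mu(R)$. For $1\le i\le N$ and $0\le k\le N$, put $a_{i,k}=2^{-(i-1)N-k}$, and pick disjoint sets $F_{i,k}\subset R$ with $\mu(F_{i,k})=m_i$. Define
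\[
b=\sum_{i=1}^N\sum_{k=0}^Na_{i,k}\chi_{F_{i,k}},\qquad w=\sum_{i=1}^N\frac{\chi_{F_{i,0}}}{m_ia_{i,0}},\qquad M=\frac1{(2/C-1)\,a_{N,N}\,\delta m_1},
\]
and
\[
\Phi(x,s)=w(x)s+M(s-b(x))_+.
\]

Order $Q=\{1,\dots,N\}^2$ lexicographically. Note that $a_{i,k}$ is halved at each step of this order. Let $J_{i,k}$, $(i,k)\in Q$, be adjacent intervals with $|J_{i,k}|=m_i$, placed in the same order and starting from $0$. For $S\subset Q$, the function
\[
G_S=\sum_{(i,k)\in Q}a_{i,k}\chi_{J_{i,k}}+\sum_{(i,k)\in S}a_{i,k}\chi_{J_{i,k}}
\]
is nonincreasing. Fix a simple function $g_S$ on $R$ with $g_S^*=G_S$ a.e. We shall compare the rows and the cyclic diagonals of $Q$, namely
\[
P_j=\{(i,k)\in Q\colon i=j\},\qquad D_j=\{(i,k)\in Q\colon k\equiv i+j\ (\mathrm{mod}\ N)\},
\]
where $j=1,\dots,N$.

First, we show that
\begin{equation}\label{eq:rows}
H_{L^\Phi}(g_{P_j})\le1.
\end{equation}
Let $f=b$ on the sets $F_{j,0},\dots,F_{j,N-1}$ and on the sets $F_{i,k}$ with $i\ne j$, $k\ge1$. Let $f=0$ elsewhere. Since $2a_{j,k}=a_{j,k-1}$, we have $f^*=g_{P_j}^*$. Only $F_{j,0}$ contributes to $\int_R\Phi(x,f)\dd\mu$, and its contribution is $1$. This proves \eqref{eq:rows}.

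Second, we show that
\begin{equation}\label{eq:diagonals}
H_{L^\Phi}(g_{D_j})\ge C.
\end{equation}
Otherwise there is $f\ge0$ such that $f^*=g_{D_j}^*$ and $\int_R\Phi(x,f/C)\dd\mu\le1$. Fix $(i,k)\in D_j$, and let $\tau$ be the left endpoint of $J_{i,k}$. The set $E=\{f\ge2a_{i,k}\}$ has measure at least $\tau+m_i$. On $E\cap\{b\le a_{i,k}\}$ we have
\[
\Phi(x,f(x)/C)\ge M(2/C-1)a_{i,k}\ge\frac1{\delta m_1},
\]
and so this part of $E$ has measure at most $\delta m_1\le\delta m_i$. The set $\{b>a_{i,k}\}$ consists of $F_{1,0},\dots,F_{i,0}$ and of the sets $F_{i',k'}$ with $(i',k')\in Q$ preceding $(i,k)$. The latter sets have total measure $\tau$. Therefore
\[
\mu(E\cap F_{i,0})\ge(\tau+m_i)-\delta m_i-\tau-(m_1+\dots+m_{i-1})\ge(1-2\delta)m_i,
\]
and
\[
\int_{F_{i,0}}\Phi(x,f/C)\dd\mu\ge(1-2\delta)m_i\,\frac{2a_{i,k}}{Cm_ia_{i,0}}=\frac{(1-2\delta)2^{1-k}}C.
\]
As $(i,k)$ runs through $D_j$, each of $i$ and $k$ takes every value from $1$ to $N$ exactly once. Summing and using \eqref{eq:Ndelta}, we get $\int_R\Phi(x,f/C)\dd\mu>1$. This contradiction proves \eqref{eq:diagonals}.

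Now assume \eqref{eq:distortion}, and let $\lambda>\beta$. Each element of $Q$ lies in exactly one row and in exactly one diagonal. Hence, for a.e.\ $t\in I$,
\[
\sum_{j=1}^N\Psi\big(t,G_{D_j}(t)/\lambda\big)=\sum_{j=1}^N\Psi\big(t,G_{P_j}(t)/\lambda\big).
\]
By \eqref{eq:distortion} and \eqref{eq:rows}, each term on the right has integral at most $1$. So some term on the left has integral at most $1$, and for the corresponding $j$ we have $\|g_{D_j}\|_{\Lambda(\Psi)}\le\lambda$. By \eqref{eq:distortion} and \eqref{eq:diagonals}, $\alpha C\le\lambda$. It remains to let $\lambda\downarrow\beta$.
\end{proof}

\begin{remark}
Without \eqref{eq:type}, even the inclusion $L^\Phi\subset\Lambda(\Phi_*)$ may fail. Let $R=(0,\infty)$ with the Lebesgue measure, let $c_n=2^{-n^2}$, and let $A(s)=s+(\log(e+1/s))^{-1/2}$, $A(0)=0$. Set
\[
\Phi(x,s)=\begin{cases}A(s),&x\in(0,1],\\(s/c_n-1)_+,&x\in(n,n+1],\ n\ge1.\end{cases}
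\]
Each $\Phi(x,\cdot)$ is continuous, nondecreasing and unbounded, and vanishes at $0$. The function $f=\sum_{n\ge0}c_n\chi_{(n,n+1]}$ belongs to $L^\Phi$, since $\int_R\Phi(x,f/\lambda)\dd x=A(1/\lambda)$ for $\lambda\ge1$.

Now fix $\lambda>0$. For large $n$ we have $c_n/\lambda\ge2c_{n+1}$ and $A(c_{n+1})\le1$. Then $\Phi(x,c_n/\lambda)\ge A(c_{n+1})$ outside the interval $(1,n+1]$, whose length is $n$. It follows that $\Phi_*(t,f^*(t)/\lambda)\ge A(c_{n+1})$ for $t\in(n,n+1)$. As $A(c_{n+1})$ is comparable to $1/n$, we conclude that $f\notin\Lambda(\Phi_*)$.
\end{remark}

\end{document}
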